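\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem*{mtm}{Main Theorem}
\newtheorem*{cl}{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\StSp}{\mathrm{StSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ep}{\mathrm{Ep}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KSp}{\mathrm{K_2Sp}}
\newcommand{\gr}{\mathop{\mathrm{gr}}\nolimits}
\newcommand{\lf}{\mathop{\mathrm{in}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\te}{\tilde e}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
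\renewcommand{\labelenumi}{\theenumi{\rm)}}
\renewcommand{\theenumi}{\alph{enumi}}

\title{Centrality of symplectic $\mathrm K_2$ in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lavrenov, $\KSp(2l,R)$ is central in the symplectic Steinberg group for every commutative ring $R$ and $l\geq3$. We extend this to $l=2$ for all Euclidean rings and for all Dedekind rings of arithmetic type with infinitely many units. We also prove that centrality fails for $l=2$ over every other Dedekind ring of arithmetic type, with 29 possible exceptions, all imaginary quadratic. Finally, it fails over every finitely generated ring of Krull dimension at least three.
\end{abstract}

\section*{Introduction}

In this paper we decide whether $\KSp(4,R)$ is central in the Steinberg group $\StSp(4,R)$ for all but 29 Dedekind rings of arithmetic type, and for all finitely generated rings of dimension at least three.

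In rank at least three the answer does not depend on the ring. Van der Kallen~\cite{vdK} proved centrality for linear groups and Lavrenov~\cite{Lav} for $\KSp(2l,R)$, $l\geq3$. The case of arbitrary Chevalley groups was completed by Lavrenov, Sinchuk and Voronetsky~\cite{LSV}, and Voronetsky~\cite{Vor} went on to isotropic reductive groups.

Much less is known in rank two. Wendt~\cite{Wendt} found counterexamples among the polynomial rings $A[t]$, where $A$ is a domain but not a field. These rings have dimension at least two. On the positive side there are Stein's results in dimension zero, in particular for local rings~\cite{Stein2}, and computations for individual rings such as $\Z$ and $k[t]$, see~\cite{Behr1,Reh,KLPV}. In type $\mathrm A_2$, centrality follows from the stability theorems of Dunwoody~\cite{Dun} for Euclidean rings and of van der Kallen~\cite{vdK2} for arithmetic rings with infinitely many units. We know of no symplectic version of these two theorems, and of no earlier counterexample over a Dedekind ring.

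\begin{mtm}
The group $\KSp(4,R)$ is central in $\StSp(4,R)$ if $R$ is
\begin{enumerate}
\item a Euclidean ring, or
\item a Dedekind ring of arithmetic type with infinitely many units.
\end{enumerate}
It is not central if $R$ is
\begin{enumerate}
\setcounter{enumi}{2}
\item the ring of elements of a global function field that are integral outside one place, unless $R$ is a polynomial ring over a field, or
\item the ring of integers of an imaginary quadratic field of discriminant $d<-108$, or
\item a finitely generated algebra over $\Z$ or over a field, with $\dim R\geq3$.
\end{enumerate}
In cases {\rm c)} and {\rm e)} the group $\KSp(4,R)$ is not even finitely generated.
\end{mtm}

Together with~\cite{Lav} this gives the following classification.

\begin{cl}
Let $R$ be a Dedekind ring of arithmetic type. Assume that $R$ is not the ring of integers of one of the $29$ non-Euclidean imaginary quadratic fields with $|d|\leq108$. Then the following are equivalent:
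\begin{enumerate}
\item $\KSp(2l,R)$ is central in $\StSp(2l,R)$ for all $l\geq2$;
\item $R$ is Euclidean or has infinitely many units;
\item $\SL(2,R)$ is generated by elementary matrices.
\end{enumerate}
\end{cl}

The excluded values of $|d|$ are 15, 19, 20, 23, 24, 31, 35, 39, 40, 43, 47, 51, 52, 55, 56, 59, 67, 68, 71, 79, 83, 84, 87, 88, 91, 95, 103, 104 and 107. We expect the Corollary to hold for them too, but we have not been able to prove it. Finitely generated rings of dimension two are covered only in part, by the criterion of Theorem~\ref{valuation}.

Several ideas come from earlier work. The reduction of paths in \S3 is modelled on Maazen's connectivity argument~\cite{Maa} and Gunnells' reduction of symplectic modular symbols~\cite{Gun}. As in the linear case~\cite{vdK2}, the arithmetic input for b) is Vaserstein's theorem on $\SL_2$. Detecting relations in a two-dimensional affine building is the method of Behr~\cite{Behr2} and Wendt~\cite{Wendt}. The hypothesis of Theorem~\ref{valuation} is akin to the criteria of Chu~\cite{Chu} and Abramenko~\cite{Abr} for $\SL(2,R)\neq\E(2,R)$. The components of the Farey graph were used to study Steinberg modules in~\cite{CFP,MPWY}.

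\section{Notations}

All rings are commutative and unital. We keep the conventions of~\cite{Lav}. The module $V=R^4$ has the basis $e_1,e_2,e_{-2},e_{-1}$, the coordinates of $u\in V$ are $u_i$, and $\lan e_i,e_j\ran=\varepsilon_i\delta_{i,-j}$, where $\varepsilon_i$ is the sign of $i$. Put $H_i=e_iR+e_{-i}R$. For $\lan u,v\ran=0$ the transformation $T(u,v,a)$ is
$$w\mapsto w+u(\lan v,w\ran+a\lan u,w\ran)+v\lan u,w\ran.$$
For $j\neq\pm i$ the elementary transvection $T_{ij}(a)$ adds $au_j$ to $u_i$ and subtracts $\varepsilon_i\varepsilon_jau_{-i}$ from $u_{-j}$. The transvection $T_{i,-i}(a)$ adds $\varepsilon_iau_{-i}$ to $u_i$. Together they generate $\Ep(4,R)$.

The group $\StSp(4,R)$ has generators $X_{ij}(a)$. Its relations are additivity, the identification $X_{ij}(a)=X_{-j,-i}(-\varepsilon_i\varepsilon_ja)$, and the Chevalley commutator formula for non-opposite roots. The kernel of the map $\phi\colon X_{ij}(a)\mapsto T_{ij}(a)$ is $\KSp(4,R)$. The Steinberg group acts on $V$ through $\phi$, and we omit $\phi$ when writing this action. The root subgroups are denoted by $X_{ij}$.

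\begin{df}
For $j\neq\pm i$ put
\begin{gather*}
U_i=\lan X_{ij},X_{i,-j},X_{i,-i}\ran,\qquad S_j=\lan X_{j,-j},X_{-j,j}\ran,\qquad P_i=U_iS_j,\\
N_{ij}=\lan X_{i,-i},X_{i,-j},X_{j,-j}\ran,\qquad M=\lan X_{12},X_{21}\ran,\qquad Q=N_{12}M.
\end{gather*}
\end{df}

Thus $P_i$ fixes $e_i$, and $N_{ij}\leq P_i\cap P_j$. The group $S_j$ normalises $U_{\pm i}$ and commutes with $S_i$, and $M$ normalises $N_{12}$ and $N_{-1,-2}$. The image of $U_i$ consists of the $T(e_i,x,t)$ with $x\in H_j$. We use two standard facts~\cite{Stein1}. First, $\phi$ is injective on the subgroup generated by the root subgroups of a positive system. Second, the usual elements $w_\alpha(\epsilon)$, $\epsilon\in R^\times$, permute the root subgroups as the reflections permute the roots, so that the elements $h_\alpha(\epsilon)$ normalise each of them.

A {\it Dedekind ring of arithmetic type} is the ring of $S$-integers of a global field, where $S$ is a finite non-empty set of places containing the archimedean ones. It has infinitely many units exactly when $|S|\geq2$. We need three known results about such a ring $R$.

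\begin{description}
\item[(F1)] $\Sp(4,R)=\Ep(4,R)$, see~\cite{BMS}. The same holds for Euclidean rings.
\item[(F2)] Let $R^\times$ be infinite. There is a non-zero proper ideal $\mathfrak b$ such that for every $m$ coprime to $\mathfrak b$ the group
$$\left\{\mat\alpha\beta\gamma\delta\in\SL(2,R)\ \middle|\ \gamma\equiv0,\ \alpha\equiv\delta\equiv1\pmod{m^2}\right\}$$
is generated by the matrices $\mat1b01$ and $\mat10{m^2b}1$, $b\in R$. In particular, $\SL(2,R)=\E(2,R)$.

Indeed, by the theorem of Vaserstein and Liehl~\cite{Vas,Liehl} these matrices generate a normal subgroup with quotient $\mathrm{SK}_1(R,m^2R)$. By~\cite[Theorem~3.6]{BMS} this quotient is trivial unless $R$ is the ring of integers of a totally imaginary field. In that case it is trivial whenever $m$ is coprime to the number of roots of unity.
\item[(F3)] An imaginary quadratic ring of integers satisfies $\SL(2,R)=\E(2,R)$ only if it is Euclidean, that is, for $d=-3,-4,-7,-8,-11$, see~\cite{Cohn}.
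\end{description}

The proof is organised as follows. In \S2 we introduce a set $\Omega$ that covers the set of unimodular vectors. Centrality means that this covering is trivial. In \S3 we prove triviality for Euclidean rings by shortening closed paths, and in \S4 for arithmetic rings by gluing partial sections. In \S5 we attach to an action on a graph an equivariant homomorphism from $\KSp(4,R)$ to a group of cycles. We apply it to an affine building in \S6 and to a spherical one in \S7. The results are put together in \S8.

\section{Lifting unimodular vectors}

In \S\S2--4 the ring $R$ is as in a) or b) of the Main Theorem. Then $\SL(2,R)=\E(2,R)$, the group $\Ep(4,R)=\Sp(4,R)$ is transitive on unimodular vectors, and $P_i$ maps onto the stabiliser of $e_i$.

Let $G$ be the quotient of $\StSp(4,R)$ by the group of those elements of $\KSp(4,R)$ that are central. We have to prove that $G\to\Sp(4,R)$ is injective. Subgroups of the Steinberg group and their images in $G$ are denoted by the same letters. Let $W\leq G$ be generated by the elements $w_\alpha(\pm1)$.

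\begin{lm}\label{faithful}
The subgroups $P_i$, $Q$ and $W$ of $G$ embed in $\Sp(4,R)$.
\end{lm}

\begin{proof}
We argue in the Steinberg group. If $k=ys\in\KSp(4,R)$ with $y\in U_i$ and $s\in S_j$, then $\phi(y)=1$, so $y=1$. Hence $k$ normalises $U_i$ and $U_{-i}$. Since $\phi$ is injective on these groups, $k$ centralises them. They generate the Steinberg group, so $k$ is central. For $Q$ use $N_{12}$ and $N_{-1,-2}$ in the same way. A product of elements $w_\alpha(\pm1)$ lying in $\KSp(4,R)$ normalises, and therefore centralises, every root subgroup.
\end{proof}

\begin{df}
Put $\Omega=G/P_1$ and $\rho(gP_1)=ge_1$. A {\it section} over a set $\mathcal X$ of unimodular vectors is a map $s\colon\mathcal X\to\Omega$ with $\rho s=\mathrm{id}$. It is {\it equivariant} under a subgroup if $s(gu)=gs(u)$ for all $g$ in this subgroup such that $u$ and $gu$ both lie in $\mathcal X$.
\end{df}

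Let $\te_1$ be the coset $P_1$. The stabiliser of $e_1$ in $W$ lies in $S_2$. Hence the orbit $W\te_1$ contains exactly one lift of each of the vectors $\pm e_i$, and the stabiliser of this lift is $P_i$. We write $\te_i$ for the lift of $e_i$.

The group $P_{-i}$ is transitive on the vectors with $u_i=1$, and the stabiliser of $e_i$ in it is $S_j\leq P_i$. The same is true for $u_i=-1$ and $-e_i$. So the lifts of $\pm e_i$ extend uniquely to a $P_{-i}$-equivariant section $\sigma_i$ over the set $\{u\mid u_i=\pm1\}$. The group $W$ permutes these four sections.

\begin{lm}\label{sigma}
For $j\neq\pm i$ the sections $\sigma_i$ and $\sigma_j$ agree on their common domain.
\end{lm}

\begin{proof}
Using $W$, assume that $i=1$, $j=2$ and $u_1=u_2=1$. Using $N_{-1,-2}\leq P_{-1}\cap P_{-2}$, assume that $u=e_1+e_2$. Since $\te_2=X_{12}(-1)X_{21}(1)X_{12}(-1)\te_1$, we get $\sigma_2(u)=X_{12}(1)\te_2=X_{21}(1)\te_1=\sigma_1(u)$.
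\end{proof}

\section{Euclidean rings}

Let $R$ be Euclidean, with a Euclidean function $\nu$ that vanishes only at zero. A {\it Lagrangian} is an isotropic direct summand of $V$ of rank two. We write $(v,w)$ for the span of $v$ and $w$. Let $\Gamma$ be the incidence graph of unimodular vectors and Lagrangians. Call the $G$-translates of the set $Q\te_1\subseteq\Omega$ {\it sheets}, and let $\widetilde\Gamma$ be the incidence graph of points of $\Omega$ and sheets.

\begin{lm}\label{covering}
The map $\rho$ induces a connected regular covering $\widetilde\Gamma\to\Gamma$. The following closed paths lift to closed paths:
\begin{enumerate}
\item the octagon through $v,w,v',w'$, where these vectors form a symplectic basis with $\lan v,v'\ran=\lan w,w'\ran=1$;
\item the path $v,L,v\epsilon,L',v$, where $\epsilon\in R^\times$ and $v\in L\cap L'$.
\end{enumerate}
\end{lm}

\begin{proof}
The stabiliser of $e_1$ in $Q$ is $N_{12}X_{12}\leq P_1$. So $\rho$ maps $Q\te_1$ bijectively onto the set of unimodular vectors of $(e_1,e_2)$.

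The sheets through $\te_1$ form one $P_1$-orbit, and so do the Lagrangians through $e_1$. The stabiliser of $(e_1,e_2)$ in $P_1$ is generated by $U_1X_{2,-2}\leq Q$ and the diagonal elements $h_\alpha(\epsilon)$ of $S_2$. The latter normalise $Q$ and fix $\te_1$. So this stabiliser preserves $Q\te_1$, and we have a covering. It is connected because $P_1$ and $Q$ generate $G$. It is regular because the kernel of $G\to\Sp(4,R)$ is transitive on the fibres of $\rho$.

In a) we may take the standard basis, and then the $W$-translates of $\te_1$ and $Q\te_1$ provide a closed lift. In b) take $v=e_1$, and choose $h=h_\alpha(\epsilon)\in M$ with $he_1=e_1\epsilon$. The point $h\te_1\in Q\te_1$ is fixed by $hP_1h\inv=P_1$. Therefore it lies on every sheet through $\te_1$.
\end{proof}

\begin{tm}\label{euclid}
If $R$ is Euclidean, then $\KSp(4,R)$ is central.
\end{tm}

\begin{proof}
It suffices to contract every closed path in $\Gamma$ using the paths a) and b). Then $\rho$ is bijective, so the kernel of $G\to\Sp(4,R)$ lies in $P_1$, and it is trivial by Lemma~\ref{faithful}.

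Define the height of a vector $v$ as $\nu(v_{-1})$. Suppose that a closed path contains a segment $L,v,L'$, where $v$ has maximal and positive height. We apply the Euclidean algorithm in the hyperbolic plane $v^\perp/vR$. It gives $w_0,\dots,w_n\in v^\perp$ with
$$L=(v,w_0),\qquad L'=(v,w_n),\qquad \lan w_k,w_{k+1}\ran=1.$$
Subtracting multiples of $v$, we make every $w_k$ lower than $v$. Next choose $v'_k$ orthogonal to $w_k$ and $w_{k+1}$ with $\lan v,v'_k\ran=1$, and make it lower than $v$ in the same way. The octagons through $v,w_k,v'_k,w_{k+1}$ replace the segment by a path from $L$ to $L'$ whose vectors are $w_0,v'_0,w_1,\dots,v'_{n-1},w_n$. This removes one occurrence of a vector of maximal height and adds only lower vectors.

By induction we may assume that all vectors of the path are orthogonal to $e_1$. If a Lagrangian $L$ of the path does not contain $e_1$, then $L\cap e_1^\perp$ has rank one, so the neighbours of $L$ in the path are $v$ and $v\epsilon$. By b) we may replace $L$ with a Lagrangian containing $v$ and $e_1$. Now all Lagrangians of the path contain $e_1$. A vector between two different ones has the form $e_1\epsilon$, and by b) we may replace it with $e_1$. The resulting path is contractible.
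\end{proof}

\section{Rings with infinitely many units}

Let $R$ be of arithmetic type with $R^\times$ infinite. Call an element of $R$ {\it good} if it is coprime to the ideal $\mathfrak b$ from (F2). Good elements are non-zero. The proper quotients of $R$ are finite, and we use the Chinese remainder theorem without comment.

For $j\neq\pm i$ let $\mathcal V_i$ be the set of $u\in V$ such that $u_{-i},u_j,u_{-j}$ generate the unit ideal. Put $\mathcal V_i(m)=\{u\in\mathcal V_i\mid u_{-i}=m\}$. These sets are $P_i$-stable.

\begin{df}
An element $m\in R$ is {\it admissible} if there is a $P_1$-equivariant section $s_1$ over $\mathcal V_1(m)$ that agrees with $\sigma_2$ and $\sigma_{-2}$ wherever they are defined.
\end{df}

The group $P_1$ is transitive on $\mathcal V_1(m)$. Indeed, $U_1$ makes the pair $(u_2,u_{-2})$ unimodular, and $S_2$ makes $u_2=1$. The vectors of $\mathcal V_1(m)$ with $u_2=1$ form one orbit of $N_{1,-2}\leq P_1\cap P_{-2}$. Moreover, $W\cap S_2$ permutes $\sigma_2$ and $\sigma_{-2}$. So $s_1$ is unique if it exists, and we get the following test:
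\begin{equation}\label{test}
\parbox{0.84\textwidth}{$m$ is admissible if, for some $j=\pm2$ and some $u\in\mathcal V_1(m)$ with $u_j=1$, the stabiliser of $u$ in $P_1$ fixes $\sigma_j(u)$.}
\end{equation}
Applying $W$, we see that $-m$ is admissible together with $m$. We also obtain $P_i$-equivariant sections $s_i$, defined at those $u\in\mathcal V_i$ for which $u_{-i}$ is admissible. Each $s_i$ agrees with $\sigma_{\pm j}$ for $j\neq\pm i$.

\begin{lm}\label{good}
Good elements are admissible.
\end{lm}

\begin{proof}
Let $m$ be good and $u=e_2+e_{-1}m$. An element of $P_1$ acts as $T(e_1,x,t)g$ with $x\in H_2$ and $g\in\SL(H_2)$. It fixes $u$ exactly when
$$ge_2=e_2-xm,\qquad\lan x,ge_2\ran+tm=0.$$
These equations determine $x$ and $t$ from $g$, and they give $x_{-2}=tm$. So, in the basis $e_2,e_{-2}$, the stabiliser of $u$ embeds in
$$\Delta=\left\{\mat\alpha\beta\gamma\delta\in\SL(2,R)\ \middle|\ \alpha\equiv1\bmod m,\ \ \gamma\equiv0\bmod m^2\right\}.$$
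The map $g\mapsto\alpha\bmod m^2$ is a homomorphism on $\Delta$, and its kernel is the group in (F2). Hence $\Delta$ is generated by the matrices
$$\mat10{m^2b}1,\qquad\mat1b01,\qquad\mat10m1\mat1b01\mat10{-m}1=\mat{1-mb}{b}{-m^2b}{1+mb}.$$
For each of them we find an element of $P_1$ above it that fixes $\sigma_2(u)$. By~\eqref{test} this proves the lemma.

Follow a matrix of the first kind by $X_{12}(mb)$ and then by $X_{1,-1}(-b)$. The product fixes $u$ and lies in $P_{-2}$, so it fixes $\sigma_2(u)$.

For the other two kinds, note that $X_{2,-2}$ fixes $\sigma_2(e_2+z)$ whenever $z\in H_1$ is a multiple of a unimodular vector. Indeed, $S_1\leq P_{-2}$ commutes with $X_{2,-2}$, so we may assume $z=e_1c$. Then $\sigma_2(e_2+z)=X_{12}(c)\te_2$, and $X_{12}(c)$ conjugates $X_{2,-2}$ into $N_{12}\leq P_2$.

The choice $z=e_{-1}m$ settles the second kind. Now let $q\in P_1\cap P_{-2}$ be the matrix $\mat10{-m}1$ followed by $X_{12}(-1)$. Then $qu=e_2+z$ with the unimodular vector $z=-e_1+e_{-1}m$. So $q\inv X_{2,-2}(b)q$ fixes $\sigma_2(u)$, and this settles the third kind.
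\end{proof}

\begin{lm}\label{reciprocity}
Let $j\neq\pm i$. If $u_{-i}$ and $u_{-j}$ are admissible and coprime, then $s_i(u)=s_j(u)$.
\end{lm}

\begin{proof}
Assume that $i=1$ and $j=2$. Both sections are $N_{12}$-equivariant. The group $N_{12}$ adds to $(u_1,u_2)$ the image of $(u_{-1},u_{-2})$ under an arbitrary symmetric matrix. Since the latter pair is unimodular, we may assume $u_1=u_2=1$. Then $s_1(u)=\sigma_2(u)=\sigma_1(u)=s_2(u)$ by Lemma~\ref{sigma}.
\end{proof}

\begin{lm}\label{all}
Every element of $R$ is admissible.
\end{lm}

\begin{proof}
Fix $m$. Let $\mathcal W$ be the set of $u$ with $u_{-1}=m$ and $u_{-2}$ coprime to $m$. Let $\mathcal W^\circ$ be the subset where $u_{-2}$ is good. The group $B=N_{12}X_{12}=U_1X_{2,-2}$ preserves $\mathcal W$, and each of its orbits meets $\mathcal W^\circ$.

The section $s_2$ is defined on $\mathcal W^\circ$ and is $N_{12}$-equivariant. We claim that on $\mathcal W^\circ$ it is also $X_{12}$-equivariant. Let $x\in X_{12}$ and $u,xu\in\mathcal W^\circ$. As $x$ normalises $N_{12}$, we may assume $u_1=1$ and $u_2=0$. Then $u=ne_1$ with $n\in N_{-1,-2}$, and
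$$s_2(xu)=\sigma_1(xu)=xnx\inv\te_1=xn\te_1=x\sigma_1(u)=xs_2(u).$$
So the restriction of $s_2$ to $\mathcal W^\circ$ extends to a $B$-equivariant section $\tau$ over $\mathcal W$.

Next let $g\in S_2$ and $u,gu\in\mathcal W$. We show that $\tau(gu)=g\tau(u)$. Since $g$ normalises $U_1$, we may move $u$ by any $T(e_1,x,t)$. This changes the $H_2$-component $w$ of $u$ to $w+xm$, and the coordinate $a=u_1$ to $a+\lan x,w\ran+tm$. Put $c=u_{-2}$ and $c'=(gu)_{-2}$; both are coprime to $m$.

We choose $x$ modulo each prime $\mathfrak p\supseteq\mathfrak b$. If $m\notin\mathfrak p$, we arrange that $c,c'\notin\mathfrak p$. This is possible because a plane over a field is not a union of two lines. If $m\in\mathfrak p$, then $c,c'\notin\mathfrak p$ automatically, and we arrange that $a\notin\mathfrak p$. Now $c$ and $c'$ are good. After that we choose $t$ so that $a$ becomes coprime to $\mathfrak bcc'$. By Lemmas~\ref{good} and~\ref{reciprocity},
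$$\tau(gu)=s_2(gu)=s_{-1}(gu)=gs_{-1}(u)=gs_2(u)=g\tau(u).$$

Hence $\tau$ is equivariant under $P_1=U_1S_2$. For $u=e_1+e_{-2}+e_{-1}m$ we have $\tau(u)=s_2(u)=\sigma_1(u)=\sigma_{-2}(u)$, and~\eqref{test} applies.
\end{proof}

From now on $s_i$ is defined on the whole of $\mathcal V_i$. Write $N=N_{-1,-2}$. This group does not change $u_1$ and $u_2$.

\begin{lm}\label{gluing}
\begin{enumerate}
\item The sections $s_1$ and $s_{-1}$ agree on $\mathcal V_1\cap\mathcal V_{-1}$.
\item If $n\in N$, $u_2\neq0$ and $u,nu\in\mathcal V_1$, then $s_1(nu)=ns_1(u)$.
\end{enumerate}
\end{lm}

\begin{proof}
a) The elements $u_2$, $u_{-2}$ and $u_1u_{-1}$ generate $R$. Using $S_2\leq P_1\cap P_{-1}$, we make $u_{-2}$ coprime to $u_1u_{-1}$. Then $s_1(u)=s_2(u)=s_{-1}(u)$ by Lemma~\ref{reciprocity}.

b) Choose $r$ so that $u_{-2}-ru_{-1}$ is a unit in the finite ring $R/(u_1,u_2)$, and put $x=X_{12}(r)\in P_1$. Then $xu\in\mathcal V_{-1}$. Since $xnx\inv\in N\leq P_{-1}$, we also have $xnu\in\mathcal V_{-1}$. By a),
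$$s_1(nu)=x\inv s_{-1}(xnu)=nx\inv s_{-1}(xu)=ns_1(u).\qedhere$$
\end{proof}

\begin{tm}\label{units}
If $R$ is a Dedekind ring of arithmetic type with infinitely many units, then $\KSp(4,R)$ is central.
\end{tm}

\begin{proof}
Let $\mathcal D$ be the set of unimodular $u$ with $u_2\neq0$. For $u\in\mathcal D$ the ring $R/(u_2,u_{-2})$ is finite, so some $n\in X_{-1,1}\leq N$ moves $u$ into $\mathcal V_1$. By Lemma~\ref{gluing} the formula
$$s(u)=n\inv s_1(nu),\qquad n\in N,\quad nu\in\mathcal V_1,$$
defines an $N$-equivariant section over $\mathcal D$. It is $X_{12}$-equivariant, because $X_{12}\leq P_1$ normalises $N$. It is $X_{2,-2}$-equivariant, because $X_{2,-2}\leq P_1$ commutes with $X_{-1,1}$.

The groups $N$, $X_{12}$ and $X_{2,-2}$ generate $G$. Write an element $k$ of the kernel of $G\to\Sp(4,R)$ as a product $g_r\cdots g_1$ of their elements. As $R$ is an infinite domain, there is a vector $u$ with $u_1=1$ such that $u$ and all $g_i\cdots g_1u$ lie in $\mathcal D$. Then $ks(u)=s(ku)=s(u)$. So $k$ lies in a conjugate of $P_1$, and $k=1$ by Lemma~\ref{faithful}.
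\end{proof}

\section{A cocycle on the Steinberg group}

Now let $R$ be arbitrary. For a graph $\Gamma$ we denote by $C_1(\Gamma)$ and $Z_1(\Gamma)$ its groups of integral 1-chains and cycles.

Suppose that $\Ep(4,R)$ acts on $\Gamma$. Let $A$ be a connected subgraph with a base vertex $o$, and assume two things:
\begin{itemize}
\item the part of $A$ fixed pointwise by any elementary transvection is connected;
\item any finitely many elementary transvections whose roots lie in one positive system fix a common vertex of $A$.
\end{itemize}
Both conditions hold for the standard apartments of the buildings used below, since there the fixed parts are half-apartments or the whole of $A$. Let $Z_0$ be an $\Ep(4,R)$-submodule of $Z_1(\Gamma)$ containing $Z_1(A)$.

\begin{lm}\label{cocycle}
There is a map $D\colon\StSp(4,R)\to C_1(\Gamma)/Z_0$ with $D(gh)=D(g)+gD(h)$ and the following properties.
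\begin{enumerate}
\item If a generator $x$ fixes a vertex $p\in A$, and $\gamma_p$ is a path in $A$ from $o$ to $p$, then $D(x)=(1-x)\gamma_p$.
\item $\partial D(g)=go-o$ for all $g$.
\item The restriction of $D$ to $\KSp(4,R)$ is an equivariant homomorphism to $Z_1(\Gamma)/Z_0$. In particular, it sends central elements to invariant classes.
\item If $\phi(g)$ and $\phi(h)$ commute, then $D([g,h])=(1-h)D(g)-(1-g)D(h)$.
\end{enumerate}
\end{lm}

\begin{proof}
The expression in a) does not depend on $\gamma_p$, because $Z_1(A)\subseteq Z_0$. It does not depend on $p$, because any two choices are joined by a path fixed by $x$. Extend it to the free group on the generators by the rule $D(gh)=D(g)+gD(h)$.

The letters of any defining relation belong to one positive system, so they fix a common vertex $p\in A$. On words in these letters $D(g)=(1-g)\gamma_p$, and this vanishes on the relation. So $D$ is well defined. Property b) holds on generators, hence everywhere. Properties c) and d) follow from the product rule.
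\end{proof}

\section{Rings with a valuation}

Let $F$ be a field with a non-archimedean absolute value such that $|F^\times|=q^{\Z}$, $q>1$. Let $R\to F$ be a homomorphism with image $\bar R$. Put
$$\gr\bar R=\bigoplus_{r}\{a\in\bar R\mid|a|\leq r\}/\{a\in\bar R\mid|a|<r\}.$$
This is a graded domain. For $a\neq0$ we denote its leading form by $\lf a$.

\begin{tm}\label{valuation}
Suppose that $\bar R$ is unbounded, and that for some non-zero $a,b\in\bar R$ the ideal $\mathfrak a=(\lf a,\lf b)$ of $\gr\bar R$ is not projective. Then $\KSp(4,R)$ is neither central nor finitely generated.
\end{tm}

We use the Bruhat--Tits building $\mathcal B$ of $\Sp(4,F)$ in the form given in~\cite{BT}. Its points are the norms $\|\sum f_ix_i\|=\max c_i|x_i|$, where $(f_i)$ is a symplectic basis and $c_ic_{-i}=1$. It is a contractible simplicial complex of dimension two. The basis $(e_i)$ gives the standard apartment $A$.

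The norms of the form $\max(\|\cdot\|_1,\|\cdot\|_2)$ on $H_1\oplus H_2$ form a subcomplex $\mathcal T_1\times\mathcal T_2$, where $\mathcal T_i$ is the tree of $\SL(H_i\otimes F)$. The product of two edges is a union of two chambers. Call a chamber {\it bad} if it lies in no $\Ep(4,R)$-translate of $A$.

Put $u=e_1a+e_{-1}b$. Write vectors of $H_1\otimes F$ as
$$z=e_1x+e_{-1}y=u\xi+e_{-1}b\eta,\qquad\xi=x/a,\quad\eta=(ay-bx)/ab.$$
The norms $\|z\|_t=|ab|^{1/2}\max(t\inv|\xi|,\,t|\eta|)$, $t\geq1$, form a ray in $\mathcal T_1$. Its origin $o_1$ is a vertex of the standard apartment. Its first edge $\mathfrak e$ is given by $1\leq t\leq q^{1/2}$.

\begin{lm}\label{bad}
Every chamber of $\mathfrak e\times\mathcal T_2$ is bad.
\end{lm}

\begin{proof}
A norm on $F^n$ filters $\bar R^n$ by its balls, and so defines a graded $\gr\bar R$-module. A norm in a translate of $A$ is diagonal in an $\bar R$-basis of $\bar R^4$, so its module is free.

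For an interior point of our chamber, the module has as a direct summand the module of $\|\cdot\|_t$ on $\bar R^2$, for some $1<t<q^{1/2}$. The sets $tq^{\Z}$ and $t\inv q^{\Z}$ are disjoint. So the homogeneous components with degrees in $|ab|^{1/2}tq^{\Z}$ form a further direct summand. Its non-zero homogeneous elements are represented by the $z\neq0$ with $|\eta|\geq|\xi|$, that is, with
$$|ay-bx|=\max(|ay|,|bx|).$$
The map $z\mapsto\lf(ay-bx)$ identifies this summand with $\mathfrak a$. Since $\mathfrak a$ is not projective, the whole module is not free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuation}]
Apply Lemma~\ref{cocycle} to the 1-skeleton of $\mathcal B$. Take $o=(o_1,o_2)$, where $o_2$ is a vertex of the standard apartment of $\mathcal T_2$. Let $Z_0$ be spanned by the boundaries of the chambers that are not bad. As $\mathcal B$ is contractible and two-dimensional, $\partial$ identifies 2-chains with cycles. Thus $Z_1/Z_0$ is the free abelian group on the bad chambers.

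Choose $c\in\bar R$ with $|abc|>1$ and put $h=T(u,0,c)$. By~\cite[Lemma~2]{Lav}, whose proof does not use $l\geq3$,
$$h=[T(e_2,u,0),\,T(e_{-2},0,c)]\,T(e_{-2},-uc,0).$$
So $h$ is the image of some $\tilde h\in\StSp(4,R)$. It replaces $\xi$ by $\xi+abc\eta$, and it fixes $\|\cdot\|_t$ exactly when $t^2\geq|abc|$. Therefore the geodesic $[o_1,ho_1]$ contains $\mathfrak e$. By Lemma~\ref{cocycle}~b), for some 2-chain $E$ we have
$$D(\tilde h)=[o_1,ho_1]\times\{o_2\}+\partial E.$$

Let $x=X_{2,-2}(r)$. By Lemma~\ref{cocycle}~a), $D(x)=\{o_1\}\times[o_2,xo_2]$. This segment becomes arbitrarily long as the absolute value of the image of $r$ grows. The actions of $\tilde h$ and $x$ commute. Lifting $a,b,c$ to $R$ in the formula for $h$, we may assume that $\phi(\tilde h)$ acts trivially on $H_2$ and preserves $H_1$, so that $[\tilde h,x]\in\KSp(4,R)$. By Lemma~\ref{cocycle}~d),
$$D([\tilde h,x])=\partial(\Pi+E-xE),$$
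where $\Pi$ is the oriented rectangle $[o_1,ho_1]\times[o_2,xo_2]$. By Lemma~\ref{bad} the number of bad chambers in $\Pi$ is unbounded as $r$ varies, while $E$ does not depend on $r$. Hence $D([\tilde h,x])\neq0$ for a suitable $r$.

So $D(\KSp(4,R))$ is a non-zero submodule of $Z_1/Z_0$. If $\KSp(4,R)$ were central or finitely generated, then $\Ep(4,R)$ would preserve a non-empty finite set of chambers. This is impossible, because the orbit of $o$ is unbounded.
\end{proof}

\begin{rk}
Under the same hypotheses $\SL(2,R)\neq\E(2,R)$. Indeed, the $\E(2,R)$-translates of the standard apartment of $\mathcal T_1$ form a subtree. By the proof of Lemma~\ref{bad} it does not contain $\mathfrak e$, so it does not contain $ho_1$.
\end{rk}

\begin{rk}
Wendt's rings $A[t]$ satisfy the hypotheses. Use the degree, and take $\mathfrak a=(p,t)$ for a non-zero non-unit $p\in A$.
\end{rk}

\section{Imaginary quadratic rings}

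Let $R=\Z+\Z\omega$ be the ring of integers of an imaginary quadratic field $F\subset\mathbb C$ of discriminant $d<-108$. Then $R^\times=\{\pm1\}$, and $|\im\omega|=\sqrt{|d|}/2>3\sqrt3$. So
\begin{equation}\label{gap}
r\in R,\quad|\im r|\leq3\sqrt3\quad\Longrightarrow\quad r\in\Z.
\end{equation}
Let $\mathcal T$ be the incidence graph of lines and Lagrangian planes in $F^4$. Its edges are called {\it flags}.

\begin{df}
A {\it real form} is a lattice $\Lambda=g\Z^4$ with $g\in\Sp(4,R)$. Let $\mathcal T(\Lambda)\subset\mathcal T$ be the subgraph of subspaces spanned by vectors of $\Lambda$. Put
$$Z_0=\sum_\Lambda Z_1(\mathcal T(\Lambda))\subseteq Z_1(\mathcal T).$$
\end{df}

A line of $\mathcal T(\Lambda)$ is spanned by a primitive vector of $\Lambda$. This vector is unimodular in $V$, so up to sign it does not depend on $\Lambda$. We identify the line with this vector. Our main task is to show that the sum defining $Z_0$ is direct.

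Let $f\colon\mathbb C^4\to\mathbb C$ be linear, and put $[u,v]_f=\im\big(\overline{f(u)}f(v)\big)$. Define $a,b\in\Lambda\otimes\mathbb R$ by $\re f=\lan a,\cdot\,\ran$ and $\im f=\lan b,\cdot\,\ran$, and put $\delta(\Lambda)=\lan a,b\ran$. For any symplectic basis of $\Lambda$ with $\lan v,v'\ran=\lan w,w'\ran=1$ one has
\begin{equation}\label{delta}
\delta(\Lambda)=[v,v']_f+[w,w']_f.
\end{equation}

\begin{lm}\label{area}
Suppose that $\mathcal T(\Lambda)$ carries a non-zero cycle all of whose lines $u$ satisfy $|f(u)|\leq1$. Then $|\delta(\Lambda)|\leq3\sqrt3/2$.
\end{lm}

\begin{proof}
Assume that $\delta=\delta(\Lambda)\neq0$. Then $\Lambda\otimes\mathbb R$ is the orthogonal sum of the plane spanned by $a,b$ and the plane $\ker f$. Denote the projection to $\ker f$ by $u\mapsto u^\circ$. Then
$$\lan u,v\ran=\delta\inv[u,v]_f+\lan u^\circ,v^\circ\ran.$$
Fix a Euclidean norm on $\ker f$, and choose a line $u$ of the cycle for which $u^\circ$ is longest.

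Every vertex in the support of a cycle lies on at least two of its edges. So $u$ lies in two different Lagrangians of the cycle, and they contain further lines $v$ and $w$ of the cycle. We have $\lan u,v\ran=\lan u,w\ran=0$, and $\lan v,w\ran$ is a non-zero integer. The identity
$$u^\circ\lan v^\circ,w^\circ\ran+v^\circ\lan w^\circ,u^\circ\ran+w^\circ\lan u^\circ,v^\circ\ran=0$$
and the choice of $u$ give $|\lan v^\circ,w^\circ\ran|\leq|\lan w^\circ,u^\circ\ran|+|\lan u^\circ,v^\circ\ran|$. Therefore
$$|\delta|\leq|\delta\lan v,w\ran|\leq|[v,w]_f|+|[w,u]_f|+|[u,v]_f|.$$
The right-hand side is at most $\sin\theta_1+\sin\theta_2+\sin\theta_3$ for some angles $\theta_i\geq0$ with sum $\pi$. Hence it is at most $3\sqrt3/2$.
\end{proof}

\begin{lm}\label{direct}
The sum $Z_0=\sum_\Lambda Z_1(\mathcal T(\Lambda))$ is direct.
\end{lm}

\begin{proof}
Take finitely many non-zero cycles $c_\Lambda\in Z_1(\mathcal T(\Lambda))$, for distinct $\Lambda$. We find a flag that occurs in exactly one of them.

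Choose $f$ and a line $v$ of these cycles so that $f(v)=1$ and $|f(u)|\leq1$ for all their lines $u$. For each flag $(v,L)$ that occurs, the line $L/vF$ is spanned by a unimodular vector $\bar w_L\in v^\perp/vR$, unique up to sign. Choose a complex linear form $\psi$ on $(v^\perp/vR)\otimes_R\mathbb C$ and one of these flags $(v,L)$ so that $\psi(\bar w_L)=1$ and $|\psi(\bar w_{L'})|\leq1$ for all the others.

Suppose that $(v,L)$ occurs in $c_\Lambda$. Choose a symplectic basis $v,w,w',v'$ of $\Lambda$ such that $w$ lifts $\bar w_L$ and $-\frac12<\re\psi(w')\leq\frac12$. We claim that
\begin{equation}\label{bounds}
|\im\psi(w')|\leq1,\qquad|\im f(w)|\leq1,\qquad|\im f(w')|\leq\tfrac52.
\end{equation}
The cycle $c_\Lambda$ has a second line in $L$. It has the form $vn+wk$ with integers $n$ and $k\neq0$. Thus $|n+kf(w)|\leq1$, which gives the second bound.

The cycle also has a second flag $(v,L')$. Here $L'\cap\Lambda$ is spanned by $v$ and a vector $wn+w'k$ with $k\neq0$. From $|n+k\psi(w')|\leq1$ we get the first bound, and also $|n|\leq1+|k|/2$. The argument used for $L$ applies to $L'$ and gives $|\im f(wn+w'k)|\leq1$. So $|\im f(w')|\leq(1+|n|)/|k|\leq5/2$.

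Now suppose that $(v,L)$ also occurs in $c_{\Lambda_1}$, and choose a basis $v,w_1,w_1',v_1'$ of $\Lambda_1$ in the same way. Modulo $v$ we have $w_1\equiv w$ and $w_1'\equiv w'+wr$ with $r\in R$. By~\eqref{bounds} and~\eqref{gap} the element $r$ is an integer, and the normalisation of $\re\psi$ forces $r=0$.

So $w_1=w+v\alpha$ and $w_1'=w'+v\beta$ with $\alpha,\beta\in R$. By~\eqref{bounds} we have $|\im\alpha|\leq2$ and $|\im\beta|\leq5<3\sqrt3$. Hence $\alpha,\beta\in\Z$ and $w,w'\in\Lambda_1$. Consequently $\Lambda_1$ has a symplectic basis $v,w,w',v'+vt$ with $t\in R$. By~\eqref{delta} and Lemma~\ref{area},
$$|\im t|=|\delta(\Lambda_1)-\delta(\Lambda)|\leq3\sqrt3.$$
Thus $t\in\Z$ and $\Lambda_1=\Lambda$.
\end{proof}

\begin{lm}\label{invariants}
The module $Z_1(\mathcal T)/Z_0$ has no non-zero $X_{2,-2}$-invariant elements.
\end{lm}

\begin{proof}
First, a transvection $T_{2,-2}(r)$ with $r\neq0$ fixes no non-zero cycle. Indeed, each flag of such a cycle is fixed by a non-trivial power of the transvection, so its Lagrangian contains $e_2$. The flags with this property form a tree.

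Second, suppose that $T_{2,-2}(r)$ with $r\neq0$ preserves a real form $\Lambda$. Then $\Lambda$ contains a non-zero multiple of $e_2$, so $e_2\in\Lambda$ and $r\in\Z$. Conversely, if $e_2\in\Lambda$, then $T_{2,-2}(1)$ preserves $\Lambda$.

Put $x=T_{2,-2}(1)$ and $y=T_{2,-2}(\omega)$. The group $\lan y\ran$ acts freely on real forms. By Lemma~\ref{direct}, the module $Z_0/(y-1)Z_0$ is a direct sum of copies of $Z_1(\mathcal T(\Lambda))$, one for each $\lan y\ran$-orbit. If $e_2\in\Lambda$, then $x$ preserves the corresponding summand and has no non-zero invariants in it. The other summands are permuted by $x$ in infinite orbits. So $x-1$ is injective on $Z_0/(y-1)Z_0$.

Let $z$ be a cycle with $(x-1)z\in Z_0$ and $(y-1)z\in Z_0$. Then $(x-1)(y-1)z\in(y-1)Z_0$. By injectivity, $(y-1)z=(y-1)c$ for some $c\in Z_0$. The cycle $z-c$ is fixed by $y$, so $z=c$.
\end{proof}

\begin{tm}\label{quadratic}
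If $R$ is the ring of integers of an imaginary quadratic field of discriminant $d<-108$, then $\KSp(4,R)$ is not central.
\end{tm}

\begin{proof}
Let $v$ be unimodular. Call two Lagrangians through $v$ adjacent if their images modulo $v$ are spanned by the two vectors of an $R$-basis of $v^\perp/vR$. Adjacency generates an equivalence relation. Split the vertex $v$ of $\mathcal T$ into one copy for each equivalence class, and attach each flag $(v,L)$ to the copy given by the class of $L$. Doing this for all such lines gives a graph $\mathcal T'$ with the same edges as $\mathcal T$ and with an action of $\Sp(4,R)$.

By the Euclidean algorithm in $\Z$, all Lagrangians of $\mathcal T(\Lambda)$ through a given line are equivalent. So $Z_0\subseteq Z_1(\mathcal T')$, and the standard apartment $A$ is still an octagon in $\mathcal T'$. We apply Lemma~\ref{cocycle} to $\mathcal T'$, taking for $o$ the copy of $e_2$ that lies in $A$.

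By (F3) there is a non-elementary $h\in\SL(H_1)$. By (F1) it has a preimage $\tilde h\in\StSp(4,R)$. The class of the Lagrangian spanned by $e_2,e_1$ consists of the Lagrangians spanned by $e_2,ge_1$ with $g\in\E(2,R)$. The stabiliser of the line $e_1F$ in $\SL(H_1)$ is contained in $\E(2,R)$. Hence $ho\neq o$, although both vertices are copies of $e_2$.

Let $\gamma$ be a chain representing $D(\tilde h)$. Its boundary in $\mathcal T'$ is $ho-o$. So $\gamma$ is a cycle in $\mathcal T$, and $\gamma\notin Z_0$.

Every $x\in X_{2,-2}$ fixes $o$, so $D(x)=0$. Moreover $[x,\tilde h]\in\KSp(4,R)$, and $D([x,\tilde h])=(x-1)\gamma$ by Lemma~\ref{cocycle}~d). Suppose that $\KSp(4,R)$ is central. Then the class of $(x-1)\gamma$ is invariant, so it vanishes by Lemma~\ref{invariants}. This means that the class of $\gamma$ is $X_{2,-2}$-invariant. By the same lemma $\gamma\in Z_0$, a contradiction.
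\end{proof}

\section{Proof of the Main Theorem}

Parts a), b) and d) are Theorems~\ref{euclid}, \ref{units} and~\ref{quadratic}. It remains to check the hypotheses of Theorem~\ref{valuation} in cases c) and e).

\begin{proof}[Proof of {\rm c)}]
Use the absolute value at the missing place, and let $k$ be the field of constants. Every element of $R\setminus k$ has absolute value greater than~$1$. So $R$ is unbounded, and $\gr R$ is a positively graded domain with $k$ in degree zero. Over such a ring a finitely generated projective homogeneous ideal is generated by one homogeneous element.

Suppose that all ideals $(\lf a,\lf b)$ are projective. Choose $t\in R\setminus k$ of least absolute value. For $a\in R\setminus k$ the ideal $(\lf t,\lf a)$ is proper and principal, so by minimality it is generated by $\lf t$. Thus $a=tb+a'$ with $|b|<|a|$ and $|a'|<|a|$. By induction $R=k[t]$, which is excluded.
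\end{proof}

\begin{proof}[Proof of {\rm e)}]
Let $\bar R$ be a quotient domain of $R$ of dimension $n\geq3$, with fraction field $F$. Embed $\mathrm{Spec}\,\bar R$ in an affine space over the base ring, and let $Y$ be the normalisation of its projective closure. Since $\bar R$ is not finite over the base ring, the divisor at infinity is not empty. Let $\Delta$ be one of its components. Some affine coordinate has a pole along $\Delta$, so $\bar R$ is unbounded for the absolute value defined by $\Delta$.

The scheme $Y$ is normal and excellent. So there is a closed point of $\Delta$ at which both $Y$ and $\Delta$ are regular and which lies on no other component at infinity. Let $\mathcal O$ be the local ring of $Y$ at this point, and let $\pi\in\mathcal O$ define $\Delta$. The ring $\mathcal O/\pi$ is regular local of dimension $n-1\geq2$. Since $\bar R\subseteq\mathcal O[1/\pi]$, we have
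$$\gr\bar R\subseteq C=(\mathcal O/\pi)[\pi^{\pm1}].$$
Choose $s,t\in\mathcal O$ whose residues $\bar s,\bar t$ belong to a regular system of parameters of $\mathcal O/\pi$. Write $s/t=a/b$ with $a,b\in\bar R$. If $(\lf a,\lf b)$ were projective, it would be invertible, and so would be its extension to $C$. But this extension is isomorphic to the ideal $(\bar s,\bar t)C$. That ideal has height two, so it is not invertible.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $l\geq3$ centrality always holds by~\cite{Lav}. Condition b) implies a) by the Main Theorem, and it implies c) by (F2) and the Euclidean algorithm. If b) fails, then $|S|=1$, so $R$ falls under c) or d) of the Main Theorem. Hence a) fails. Condition c) fails as well, by (F3) in the number field case and by the first remark of \S6 in the function field case.
\end{proof}

\end{document}
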